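\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\bZ{\mathbb Z}
\def\bQ{\mathbb Q}
\def\bR{\mathbb R}
\def\bC{\mathbb C}
\def\bF{\mathbb F}
\def\bA{\mathbb A}
\def\bP{\mathbb P}
\def\bD{\mathbb D}
\def\Qb{\overline{\mathbb Q}}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cE{\mathcal E}

\begin{document}
\title{Isogenies in families over totally real and totally $p$-adic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a curve over $\Qb$ in a power of the modular curve, contained in no proper special subvariety. We prove that only finitely many totally real points of $C$, and for each $p$ only finitely many totally $p$-adic points, lie on proper special subvarieties. The main step is a power lower bound for the Galois orbit of a point with two isogenous coordinates, valid once the degree of the isogeny has more than a bounded number of prime factors. The same bound gives the Zilber--Pink conjecture for all such curves away from almost prime levels.
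\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The quotient of a modular curve by the isogeny relation is not an algebraic variety. The isogeny covariant $\delta$-modular forms of Buium \cite{difmod}, whose Fourier expansions were studied by Buium and Saha \cite{BS}, stand in for functions on it. One of their purposes is Diophantine: to control how isogenies interact with algebraic relations. See \cite{BuP}, and \cite{DS} for recent work of this kind on abelian varieties. These forms compare a $p$-adic point with its Frobenius conjugates, so they say least about points fixed by Frobenius. The present paper concerns exactly those points, together with their archimedean analogues, and uses other methods.

Let $Y(1)=\bA^1$ be the $j$-line and $\Phi_N$ the modular polynomial of level $N$. The {\it special subvarieties} of $Y(1)^n$ are the components of the sets defined by equations $\Phi_N(x_i,x_j)=0$ and $x_i=a$, with $a$ a CM $j$-invariant. Call an irreducible curve $C\subset Y(1)^n$ over $\Qb$ {\it Hodge generic} if it lies in no proper special subvariety. Let $C^{[r]}$ be the set of points of $C$ that lie on a special subvariety of codimension at least $r$. Thus $C^{[1]}$, the {\it Hodge locus}, consists of the points with a CM coordinate or with two isogenous coordinates.

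The set $C^{[1]}$ is infinite. Cadoret and Tamagawa \cite{CT} proved a theorem which implies that it has only finitely many points of each degree; see also Ellenberg, Hall and Kowalski \cite{EHK}. Maulik and Poonen \cite{MP} proved that loci of this type are $p$-adically nowhere dense in families with good reduction.

The Zilber--Pink conjecture predicts that $C^{[2]}$ is finite. This was proved by Habegger and Pila \cite{HP12} for asymmetric curves, by Daw and Orr \cite{DO} and Papas \cite{Pa24} under conditions at infinity, and recently by Papas \cite{Pa26} for $n=3$. What is missing in general is a power lower bound for Galois orbits. Such a bound would follow from a height conjecture of Habegger \cite{Ha}.

\subsection{Aim of the paper}
We prove one finiteness theorem for $C^{[1]}$ and one for $C^{[2]}$. Neither puts any condition on $n$, on the degrees of the coordinates, or on the points at infinity. An algebraic number is {\it totally $p$-adic} if its minimal polynomial splits over $\bQ_p$.

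\begin{theorem}\label{finite}
Let $C\subset Y(1)^n$ be Hodge generic and let $p$ be any prime. Only finitely many points of $C^{[1]}$ have totally real coordinates, and only finitely many have totally $p$-adic coordinates.
\end{theorem}

For example, if $f\in\bQ(z)$ is non-constant and different from $z$, then only finitely many totally real numbers $z$ make $z$ and $f(z)$ the invariants of isogenous elliptic curves. Neither condition is restrictive alone. A curve over $\bQ$ with a smooth real point has infinitely many totally real points \cite{MB}, and the real $z$ isogenous to $f(z)$ are dense in $\bR$.

Theorem \ref{finite} follows from a sharper statement. Call a field $L$ {\it admissible} if it is $\bR$ or a finite extension of some $\bQ_p$ of odd residue degree.

\begin{theorem}\label{few}
Let $C$ be Hodge generic and defined over a number field $k$, and fix an embedding of $k$ in an admissible field $L$. For every $\epsilon>0$, a point $P\in C^{[1]}$ has at most $O_\epsilon([k(P):k]^\epsilon)$ conjugates over $k$ in $C(L)$.
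\end{theorem}

Let $\Omega(N)$ be the number of prime factors of $N$, counted with multiplicity.

\begin{theorem}\label{ZP}
Let $C\subset Y(1)^n$ be Hodge generic. There is a constant $\Omega_0$ such that only finitely many points of $C^{[2]}$ satisfy an equation $\Phi_N(x_i,x_j)=0$ with $i\neq j$ and $\Omega(N)\geq\Omega_0$.
\end{theorem}

So the Zilber--Pink conjecture for curves in $Y(1)^n$ can fail only through points all of whose levels are almost prime. We do not exclude these, and so we do not prove the full conjecture.

\subsection{The theory for one place}\label{oneplace}
Let $C$ now be a smooth projective geometrically connected curve over a number field $k$. Call $x,y\in k(C)$ {\it independent} if no $\Phi_N(x,y)$ vanishes identically. An {\it isogeny point} is a point $Q$ at which $x(Q)$ and $y(Q)$ are the invariants of isogenous elliptic curves without CM. Its {\it level} is the unique $N$ with $\Phi_N(x(Q),y(Q))=0$. Let $\nu(N)$ be the number of divisors of $N$.

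\begin{theorem}\label{local}
Let $x,y$ be independent and let $L\supset k$ be admissible. The number of isogeny points of level $N$ in $C(L)$ is $O(\nu(N))$. The number of CM invariants of discriminant $\Delta$ in $L$ is $O(\nu(|\Delta|))$.
\end{theorem}

The next result is the heart of the paper. It says that an isogeny point whose height is large compared to its degree has only boundedly many conjugates near the cusps. For an isogeny point $Q$ we write
$$d=[k(Q):\bQ],\qquad h=h(x(Q)),$$
where $h(\cdot)$ is the absolute logarithmic height. We put $\bC_\infty=\bC$.

\begin{theorem}\label{cusp}
Let $x,y$ be non-constant and independent. There are constants $m_0,A$ with the following property. Let $Q$ be an isogeny point and $T\geq\max(2,d)$ an integer with $h\geq T^A$. Then for each $p\leq\infty$ at most $m_0$ embeddings $\iota:k(Q)\to\bC_p$ satisfy $\log|\iota x(Q)|\geq h/T$.
\end{theorem}

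An isogeny point lifts, with no extension of its field, to the covers of $C$ that parametrize homomorphisms between $\ell$-torsion groups. These covers have degree at least about $\ell^2$, but ramification index only about $\ell$ at the cusps. We exploit this gap with an auxiliary polynomial in several conjugates of $Q$.

Torsion covers are used for points of bounded degree in \cite{CT,EHK,Fu}. Treating several algebraic approximations at once is the method of Roth and Wirsing \cite{Wi}, and our descent on dimension is modelled on arguments of Faltings and R\'emond \cite{Re}. We also use the Schwarzian derivative as an isogeny invariant, an idea of Buium \cite{Bu95}; cf.\ \cite{FS}.

\subsection{The theory for several places}
Adding up the contributions of all places to the heights of the curves through which the isogeny factors, we obtain the following.

\begin{theorem}\label{level}
Let $x,y$ be non-constant and independent. There are constants $\Omega_0,A$ such that every isogeny point of level $N$ with $\Omega(N)\geq\Omega_0$ satisfies
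$$N\leq(2d)^A,\qquad h\leq(2d)^A.$$
\end{theorem}

Only one modular relation is assumed here. The proof is a form of Runge's method, which Bilu and Parent \cite{BP} applied to modular curves. Sorting the places of multiplicative reduction by divisors of the level is in the spirit of \cite{DO}.

\subsection{Variants}
The parity of the residue degree is used only at supersingular points. For an arbitrary finite extension $L$ of $\bQ_p$, the same proofs bound the number of conjugates at which the relevant elliptic curves do not have potentially supersingular reduction. We do not know whether Theorem \ref{few} holds for all $L$. Theorem \ref{finite} is ineffective, since it uses \cite{CT} and Siegel's bound for class numbers.

\subsection{Plan of the paper}
Section 2 proves Theorem \ref{cusp}, first for an abstract tower of covers and then for the tower attached to $x,y$. It ends with the proof of Theorem \ref{local}. Section 3 proves Theorem \ref{level} and deduces Theorems \ref{finite}, \ref{few} and \ref{ZP}.

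\section{The theory for one place}

\subsection{Review of concepts and terminology}
We fix $\Qb\subset\bC$. Implied constants depend only on the fixed data: the curve, the functions on it, and the fields $k$ and $L$.

\subsubsection{Small polynomials}\label{small}
Let $T\geq2$ be a parameter. A polynomial over $\Qb$ in a bounded number of variables is {\it small} if its degree and the heights of its coefficients are at most $T^{O(1)}$. A matrix of polynomials is small if it has at most $T^{O(1)}$ entries, all small. The usual estimates at each place show that the following are small: the value of a small polynomial at commuting small matrices, and the minors and characteristic polynomial of a small matrix. A root of a non-zero small polynomial in one variable has height at most $T^{O(1)}$. We shall nest these operations only a bounded number of times.

We also use Liouville's inequality: $\log|\iota\zeta|\geq-[\bQ(\zeta):\bQ]\,h(\zeta)$ for $\zeta\in\Qb^\times$ and any embedding $\iota:\Qb\to\bC_p$.

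\subsubsection{Eisenstein's theorem}\label{eis}
Let $G\in\bZ[\theta,U]$ be small and monic in $U$, and let $\sum u_\kappa\theta^\kappa\in\Qb[[\theta]]$ be a root of $G$. There is a positive integer $\cE$ with $\log\cE\leq T^{O(1)}$ such that $\cE^{\kappa+1}u_\kappa$ is an algebraic integer and
$$|\iota u_\kappa|\leq\cE^{\kappa+1}$$
for all $\kappa$, all $p\le\infty$ and all $\iota:\Qb\to\bC_p$. See \cite{DvdP,BB}, applied to the squarefree part of $G$.

\subsubsection{Monodromy}\label{mono}
Consider $r$ elliptic schemes with non-constant invariants over a smooth connected complex curve, whose geometric generic fibres are pairwise non-isogenous. The monodromy group of each has finite index in $SL_2(\bZ)$, and their joint monodromy group is Zariski dense in $SL_2^r$. The second fact is a standard consequence of Goursat's lemma and \cite[\S4.4]{De}.

\subsubsection{Period maps}\label{period}
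Let $\bD$ be a closed $p$-adic disc carrying two analytic families of elliptic curves, with constant good reductions $\bar E,\bar E'$ over $\overline{\bF}_p$. The Hodge filtrations define analytic maps $\pi,\pi'$ from $\bD$ to the projective lines of $H^1_{cris}(\bar E)\otimes\bC_p$ and $H^1_{cris}(\bar E')\otimes\bC_p$. Let $t\in\bD$ be defined over a finite extension of $\bQ_p$. An isogeny $g:\bar E\to\bar E'$ has a non-zero multiple lifting to the fibres at $t$ if and only if $g^*\pi'(t)=\pi(t)$. See \cite[Theorem 3.15]{BO} and \cite[Chapter 5]{RZ}. In the ordinary case $\pi$ is the logarithm of the Serre--Tate parameter, from which the expansion of the form $f^1$ in \cite{BS} is built.

\subsection{The axiomatic theory}
Let $t\in k(C)$ be non-constant, let $R$ be the integral closure of $k[t]$ in $k(C)$, and let $X=\operatorname{Spec}R$. Fix an affine embedding of $X$ having $t$ as a coordinate. It defines the degree of a subvariety of $X^m$. We write $\pi_i:X^m\to X$ for the projections.

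\begin{definition}
A {\it tower} on $X$ consists of a non-constant function $I\in\bC(C)$, a positive integer $c_0$, and a monic polynomial $H_\ell\in R[U]$ for each prime $\ell\geq5$, subject to three conditions.

(T1) $H_\ell$ divides a polynomial $G_\ell\in\bZ[t,U]$, monic in $U$, whose degree and the heights of whose coefficients are at most $\ell^{O(1)}$.

(T2) $G_\ell$ splits into linear factors over $F[[t^{1/e}]]$, for some $e\leq c_0\ell$ and some number field $F$ of degree at most $\ell^{c_0}$.

(T3) Let $W\subset X_{\bC}^m$ be irreducible of degree at most $\delta$, where $\delta\geq2$. Suppose the $\pi_i$ are non-constant on $W$ and the $I\circ\pi_i$ are pairwise distinct on $W$. Then there are a set $J\subset\{1,\dots,m\}$ with $|J|\geq\sqrt m/2$ and a positive integer $\cD$ with $\log\cD\leq\delta^{O_m(1)}$ such that the following holds. For every $\ell\nmid\cD$ and every choice of roots $u_i$ of $\pi_i^*H_\ell$, the monomials
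$$\prod_{i\in J}u_i^{\beta_i},\qquad0\leq\beta_i<(\ell^2-1)/2,$$
are linearly independent over $\bC(W)$.

A point $Q\in X(\Qb)$ {\it lifts} if $H_\ell(Q,U)$ has a root in $k(Q)$ for every $\ell$.
\end{definition}

\begin{theorem}\label{axiom}
Given a tower, there are constants $m_0,A$ with the following property. Suppose that $Q$ lifts, that $T\geq\max(2,[k(Q):\bQ])$ is an integer, and that $h=h(t(Q))\geq T^A$. Then for each $p\leq\infty$ at most $m_0$ embeddings $\iota:k(Q)\to\bC_p$ satisfy $\log|\iota t(Q)|\leq-h/T$.
\end{theorem}

Put $m=4(c_0+1)^2$ and $m_0=m[k:\bQ]\deg I$. Suppose that more than $m_0$ embeddings satisfy the inequality. More than $m\deg I$ of them agree on $k$. Hence we may fix an embedding $\Qb\subset\bC_p$ and find $k$-conjugates $Q_1,\dots,Q_m$ of $Q$ such that the values $I(Q_i)\in\bP^1(\bC)$ are distinct and the numbers $\xi_i=t(Q_i)$ satisfy
\begin{equation}\label{close}
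h(\xi_i)=h,\qquad|\xi_i|\leq\exp(-h/T).
\end{equation}
Every $Q_i$ lifts. We must show that $h\leq T^{O(1)}$.

Let $t_1,\dots,t_m$ be the coordinates on $\bA^m$ and let $\xi=(\xi_1,\dots,\xi_m)$. By a {\it system of dimension $r$} we mean the following data:

1) coordinates $z_1,\dots,z_m$ obtained from the $t_i$ by a small matrix in $SL_m(\bZ)$;

2) for $r<j\leq m$, a small polynomial $f_j\in\bQ[z_1,\dots,z_j]$ that vanishes at $\xi$, is monic in $z_j$, and has total degree equal to its degree in $z_j$.

\begin{lemma}\label{descent}
Suppose there is a system of dimension $r\geq1$. Then either $h\leq T^{O(1)}$ or there is a system of dimension $r-1$.
\end{lemma}

\begin{proof}
We may assume that $h$ exceeds any fixed power of $T$ arising below.

{\it Step 1: the variety $W$.} The ring $\cA=\bQ[t_1,\dots,t_m]/(f_{r+1},\dots,f_m)$ is free over $\bQ[z_1,\dots,z_r]$ of rank $\delta_0=\prod\deg f_j\leq T^{O(1)}$. A basis is given by the monomials $\prod_{j>r}z_j^{b_j}$ with $b_j<\deg f_j$. Using companion matrices and induction on $j$, we see that multiplication by each $z_j$, and so by each $t_i$, has a small matrix. Reduction modulo the $f_j$ does not raise total degree. So the polynomials of degree less than $M$ reduce to combinations of at most $\delta_0M^r$ monomials.

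The preimage of $\operatorname{Spec}\cA_{\bC}$ in $X_{\bC}^m$ is finite and flat over $\bA^r$. Let $W$ be an irreducible component of it through $(Q_1,\dots,Q_m)$. By flatness $W$ dominates $\bA^r$, and by B\'ezout's theorem its degree is at most $T^{O(1)}$.

Suppose some $\pi_i$ is constant on $W$. Then $\xi_i$ is a root of the characteristic polynomial of $t_i$ on $\cA$, identically in $z_1,\dots,z_r$. Setting these variables to $0$ gives $h\leq T^{O(1)}$. So we may assume that no $\pi_i$ is constant on $W$. The $I\circ\pi_i$ are distinct on $W$ because the $I(Q_i)$ are distinct. Let $J$ and $\cD$ be given by (T3).

{\it Step 2: parameters.} Put $K=4m^2T^{m+1}$. Since $\log\cD\leq T^{O(1)}$, Chebyshev's estimate gives a prime $\ell\nmid\cD$ with
\begin{equation}\label{ell}
(3c_0)^m\delta_0K^m<\ell\leq T^{O(1)}.
\end{equation}
Put $n_\ell=(\ell^2-1)/2$. For $i\in J$ let $\eta_i\in k(Q_i)$ be a root of $H_\ell(Q_i,U)$. Then $G_\ell(\xi_i,\eta_i)=0$, so $h(\eta_i)\leq\ell^{O(1)}(h+1)$. Choose a positive integer $D\leq T^{O(1)}$ with
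\begin{equation}\label{D}
n_\ell\sum_{i\in J}h(\eta_i)\leq D(h+1),
\end{equation}
and put $M=KD$.

Let $e,F$ be as in (T2), and choose $e$-th roots $\xi_i^{1/e}\in\bC_p$. By \S\ref{eis} and (\ref{close}), all the roots of $G_\ell$ in $F[[t^{1/e}]]$ converge at $\xi_i^{1/e}$. Their values there are the roots of $G_\ell(\xi_i,U)$. So one of these series, say $u_i$, takes the value $\eta_i$.

{\it Step 3: the auxiliary polynomial.} Consider polynomials
$$s=\sum_{\alpha,\beta}a_{\alpha\beta}\,z_1^{\alpha_1}\cdots z_r^{\alpha_r}\prod_{i\in J}U_i^{\beta_i},\qquad0\leq\alpha_j<D,\quad0\leq\beta_i<n_\ell,$$
with $a_{\alpha\beta}\in\bQ$. Substitute $U_i=u_i(t_i^{1/e})$ and write the result as
\begin{equation}\label{expand}
\sum_{\gamma\in\{0,\dots,e-1\}^J}s_\gamma\prod_{i\in J}t_i^{\gamma_i/e},\qquad s_\gamma\in F[[t_1,\dots,t_m]].
\end{equation}
We require that the part of degree less than $M$ of every $s_\gamma$ be zero in $\cA\otimes F$. Together with their conjugates over $\bQ$, these requirements are at most
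$$\ell^{c_0}(c_0\ell)^{|J|}\delta_0K^rD^r$$
linear equations in $n_\ell^{|J|}D^r$ unknowns. We have $n_\ell\geq\ell^2/3$ and $|J|\geq c_0+1$, so by (\ref{ell}) there are more unknowns than equations. The matrix of the equations is small by \S\ref{eis} and Step 1. Its row space is stable under Galois conjugation, so its reduced echelon form is rational. By Cramer's rule there is a small non-zero solution $s$.

{\it Step 4: vanishing.} Let $\zeta$ be the value of $s$ at $(\xi,\eta)$. In (\ref{expand}) the parts of degree less than $M$ vanish at $\xi$. By \S\ref{eis}, the coefficients of degree $\kappa$ of $s_\gamma$ have absolute value at most $\exp((\kappa+1)T^{O(1)})$. Summing over $\kappa\geq M$ and using (\ref{close}) gives
$$\log|\zeta|\leq-Mh/T+T^{O(1)}=-4m^2T^mDh+T^{O(1)}.$$
On the other hand $\zeta$ lies in $k(Q_1,\dots,Q_m)$, a field of degree at most $T^m$. The degree of $s$ in the $t_i$ is at most $mD$, and the point $\xi$ has height at most $mh$. With (\ref{D}) this gives $h(\zeta)\leq2m^2Dh+T^{O(1)}$. If $\zeta\neq0$, Liouville's inequality now yields $h\leq T^{O(1)}$. So we may assume $\zeta=0$.

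{\it Step 5: elimination.} The equations $\pi_i^*H_\ell(U_i)=0$, $i\in J$, define a finite flat scheme over $W$. Let $\widetilde W$ be an irreducible component of it, with its reduced structure, through the point $(Q_1,\dots,Q_m,\eta)$. Then $\widetilde W$ dominates $W$. The functions $z_1,\dots,z_r$ are algebraically independent on $W$, so by (T3) the function $s$ is not identically zero on $\widetilde W$.

The ring $\cB=\cA[U_i;\,i\in J]/(G_\ell(t_i,U_i))$ is free over $\bQ[z_1,\dots,z_r]$, and multiplication by $s$ has a small matrix. Write its characteristic polynomial as $Z^a\chi(Z)$ with $\chi(0)\neq0$. The ring $\cB$ maps to the coordinate ring of $\widetilde W$, which is a domain. By the Cayley--Hamilton theorem, $\chi(s)=0$ on $\widetilde W$. Since $\zeta=0$, the small non-zero polynomial $f=\chi(0)\in\bQ[z_1,\dots,z_r]$ vanishes at $\xi$.

For suitable integers $0\leq b_i\leq\deg f$, the substitution $z_i\mapsto z_i+b_iz_r$ $(i<r)$ makes the coefficient of $z_r^{\deg f}$ in $f$ non-zero. It preserves the properties of $f_{r+1},\dots,f_m$. Dividing $f$ by that coefficient gives $f_r$.
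\end{proof}

\begin{proof}[Proof of Theorem \ref{axiom}]
The coordinates $z_i=t_i$ form a system of dimension $m$. After $m$ applications of Lemma \ref{descent}, either $h\leq T^{O(1)}$ or we have a system of dimension $0$. In the second case $z_1(\xi),\dots,z_m(\xi)$ are in turn roots of small monic polynomials, and again $h\leq T^{O(1)}$.
\end{proof}

\subsection{Application to isogeny points}
Let $x,y$ be non-constant and independent, and put $t=1/x$. Choose short Weierstrass equations over $k(C)$ for elliptic curves $E_x,E_y$ with invariants $x,y$, scaled so that their coefficients are integral over $\bZ[t]$. Let $\Sigma\subset C$ be the finite set where $t$ has a pole or one of the two discriminants vanishes. We write $\wp(P)$ for the first coordinate of a point $P$ of either curve.

\subsubsection{The polynomials $H_\ell$}
For a non-zero homomorphism $\psi:E_x[\ell]\to E_y[\ell]$ over $\overline{k(C)}$ put
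$$u_\psi=\prod_{P\in E_x[\ell],\ \psi P\neq0}\bigl(\alpha+\beta\ell\wp(P)+\ell\wp(\psi P)\bigr).$$
Clearly $u_{-\psi}=u_\psi$. As a polynomial in $\alpha,\beta$, the product determines $\psi P$ up to sign for each $P$. It therefore determines $\psi$ up to sign, since a group is not the union of two proper subgroups. The product of the differences of these polynomials has degree at most $\ell^{10}$. So we can fix integers $0\leq\alpha,\beta\leq\ell^{10}$ for which distinct classes $\pm\psi$ have distinct $u_\psi$. Define
$$H_\ell=\prod_{\pm\psi}(U-u_\psi),\qquad G_\ell=\operatorname{Norm}_{k(C)/\bQ(t)}H_\ell.$$

\begin{lemma}\label{T12}
The $H_\ell$ lie in $R[U]$ and satisfy (T1) and (T2). Every isogeny point outside $\Sigma$ lifts.
\end{lemma}

\begin{proof}
The $\ell$-th division polynomial has leading coefficient $\ell$. As a polynomial in $\wp$ and the Weierstrass coefficients it has degree $O(\ell^2)$ and integer coefficients of absolute value at most $\exp(O(\ell^2))$; see \cite[Chapter II]{La}. Hence the $u_\psi$ are integral over $\bZ[t]$, so $H_\ell\in R[U]$ and $G_\ell\in\bZ[t,U]$. Moreover the conjugates of the $u_\psi$ over $\bQ(t)$, viewed as algebraic functions of $t\in\bC$, are bounded by $(2+|t|)^{\ell^{O(1)}}$. Cauchy's inequalities give (T1).

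Let $\mathcal M$ be the Galois closure of $k(C)(E_x[\ell],E_y[\ell])$ over $\bQ(t)$. Its degree is at most $\ell^{O(1)}$. An inertia group at $t=0$ is cyclic. By semistable reduction, a power of its generator with exponent independent of $\ell$ fixes the conjugates of $k(C)$ and acts unipotently on the $\ell$-torsion of the conjugates of $E_x$ and $E_y$. So its order $e$ is $O(\ell)$. The corresponding completion of $\mathcal M$ is $F_0((\varpi))$ with $\varpi^e=\gamma t$, where $[F_0:\bQ]\leq\ell^{O(1)}$ and $\gamma\in F_0^\times$. Then (T2) holds with $F=F_0(\gamma^{1/e})$ and a suitable $c_0$.

At an isogeny point $Q\notin\Sigma$, the homomorphisms between the geometric fibres form an infinite cyclic group. A generator $\phi$ has cyclic kernel, so its restriction $\psi$ to the $\ell$-torsion is non-zero. The Galois group of $k(Q)$ sends $\phi$ to $\pm\phi$. So the root $u_\psi$ of $H_\ell(Q,U)$ lies in $k(Q)$.
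\end{proof}

\subsubsection{The function $I$}
Let $\tau_x,\tau_y$ be local holomorphic functions on $C(\bC)$ with $j(\tau_x)=x$ and $j(\tau_y)=y$. Let $\{\ ,\ \}$ denote the Schwarzian derivative. Since $\{\tau,j\}$ is a rational function of $j$, the expression
$$\omega=(\{\tau_x,z\}-\{\tau_y,z\})\,dz^2$$
is a rational quadratic differential on $C$, independent of the coordinate $z$. It is non-zero, for otherwise $\tau_y$ would be a M\"obius transform of $\tau_x$, contrary to \S\ref{mono}. Put $w=\int\sqrt\omega$, which is defined up to $w\mapsto\pm w+c$, and put
$$I=\{\tau_x,w\}.$$
By the chain rule $I$ is a rational function on $C$.

\begin{lemma}\label{inv}
The function $I$ is non-constant. Let $B\subset C\times C$ be an irreducible curve with non-constant projections $\pi_1,\pi_2$. Suppose that $\pi_1^*E_x$ is geometrically isogenous to $\pi_2^*E_x$, and $\pi_1^*E_y$ to $\pi_2^*E_y$. Then $I\circ\pi_1=I\circ\pi_2$ on $B$.
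\end{lemma}

\begin{proof}
If $I$ were constant, $\tau_x$ would be a M\"obius transform of $w$ or of some $\exp(\lambda w)$. Its monodromy group would then be solvable, contrary to \S\ref{mono}. On $B$, the two pullbacks of $\tau_x$ differ by a M\"obius transformation, and so do those of $\tau_y$. The construction of $I$ is unchanged by such transformations and commutes with pullback.
\end{proof}

\subsubsection{Independence of the covers}

\begin{lemma}\label{pair}
Let $B\subset C\times C$ be an irreducible complex curve whose projections are non-constant of degree at most $\delta$. Let $E$ be $\pi_1^*E_x$ or $\pi_1^*E_y$, and let $E'$ be $\pi_2^*E_x$ or $\pi_2^*E_y$. Suppose that $E,E'$ are not geometrically isogenous. There is a positive integer $\cD$, with $\log\cD=O(\delta^3)$, such that for $\ell\nmid\cD$ the Galois group of $\bC(B)$ acts on $E[\ell]\times E'[\ell]$ through all of $SL_2(\bF_\ell)^2$.
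\end{lemma}

\begin{proof}
Replace $B$ by its normalization, which has genus $O(\delta^2)$ by Castelnuovo's inequality. We first find generators of the monodromy group with controlled entries.

Fix a finite set $\Xi\subset\bC$ containing the finite branch values of $x$ and its finite values on $\Sigma$. Cut $\bC$ along disjoint half-lines issuing from the points of $\Xi$. Over the cut plane $x$ is a trivial covering; on each sheet fix bases for the integral homology of $E_x$ and $E_y$. Crossing a cut changes these bases by matrices from a fixed finite set.

Put $z=x\circ\pi_1$ and $z'=x\circ\pi_2$. These satisfy an irreducible equation $f(z,z')=0$ of degree $O(\delta)$. Let $\Xi'\subset\bC$ consist of $\Xi$, the finite branch values of $z$, and the finite values of $z$ at points where $z'\in\Xi\cup\{\infty\}$. The fundamental group of $\bC\setminus\Xi'$ is generated by triangles. So that of the covering $B^\circ=z^{-1}(\bC\setminus\Xi')$, a subgroup of index $O(\delta)$, is generated by lifts of polygons with $O(\delta)$ sides.

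Let $\Lambda$ be the line carrying a side and $\Lambda'$ the line carrying a cut. We may take the triangles in general position. Then $f$ has finitely many zeros on $\Lambda\times\Lambda'\simeq\bR^2$, and B\'ezout's theorem bounds their number by $O(\delta^2)$. So along each generating loop, $z$ and $z'$ meet the cuts $O(\delta^3)$ times. Thus the monodromy representations $\rho,\rho'$ of $E,E'$ send our generators to matrices with entries at most $\exp(O(\delta^3))$.

By \S\ref{mono}, the function
$$\gamma\mapsto(\operatorname{tr}\rho(\gamma))^2-(\operatorname{tr}\rho'(\gamma))^2$$
is not identically zero on $\pi_1(B^\circ)$. It is a linear function of $(\rho(\gamma)^{\otimes2},\rho'(\gamma)^{\otimes2})$. These pairs span an algebra of dimension at most $32$, which is therefore spanned by the words of length at most $32$ in the generators. So the function takes a non-zero integer value $\cD_0$ with $\log|\cD_0|=O(\delta^3)$.

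A group generated by elements of order $\ell$ has no proper subgroup of index less than $\ell$. The images of $\rho,\rho'$ have index $O(\delta)$ in $SL_2(\bZ)$, so both are onto modulo $\ell$ when $\ell>c\delta$, for a fixed integer $c\geq3$. Suppose that for such an $\ell$ the joint image is a proper subgroup. By Goursat's lemma the two maps to $PSL_2(\bF_\ell)$ differ by an automorphism, which is conjugation by an element of $PGL_2(\bF_\ell)$. Then $\ell$ divides $\cD_0$. So we may take $\cD=|\cD_0|\,(c\delta)!$.
\end{proof}

\begin{lemma}\label{T3}
The function $I$ and the polynomials $H_\ell$ satisfy (T3).
\end{lemma}

\begin{proof}
Let $W$ be as in (T3), let $\Gamma$ be the absolute Galois group of $\bC(W)$, and consider the $2m$ curves $\pi_i^*E_x$, $\pi_i^*E_y$ over $\bC(W)$.

Let $W_{ij}$ be the closure of the image of $(\pi_i,\pi_j):W\to X^2$, where $i=j$ is allowed. It is either $X^2$ or a curve of degree at most $\delta$. The fibres of $W\to W_{ij}$ are linear sections of $W$, so they have at most $\delta$ components. Hence the image of $\Gamma$ in the absolute Galois group of $\bC(W_{ij})$ has index at most $\delta$. Apply Lemma \ref{pair} when $W_{ij}$ is a curve; when $W_{ij}=X^2$ its conclusion holds for all large $\ell$ by \S\ref{mono}. Excluding also the primes $\ell\leq\delta$, we get an integer $\cD$ of the required size with the following property. For $\ell\nmid\cD$, the group $\Gamma$ acts through all of $SL_2(\bF_\ell)^2$ on the $\ell$-torsion of any two of our $2m$ curves that are not geometrically isogenous.

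By Lemma \ref{inv}, the $m$ ordered pairs of geometric isogeny classes of $(\pi_i^*E_x,\pi_i^*E_y)$ are distinct. So at least $\sqrt m$ classes occur. We can therefore choose successively indices $i_1,\dots,i_b$, with $b\geq\sqrt m/2$, so that one of the two curves of index $i_a$, say $E_a$, is geometrically isogenous to no curve of an earlier index. By the independence of $x,y$, it is not geometrically isogenous to the other curve of index $i_a$ either. Let $J=\{i_1,\dots,i_b\}$.

Fix $a$ and $\ell\nmid\cD$. For each of the other $2a-1$ curves of index $i_1,\dots,i_a$, the kernel of the action of $\Gamma$ on its $\ell$-torsion maps onto $SL(E_a[\ell])$. This group is perfect, so an iterated commutator of these kernels maps onto it, and hence so does their intersection. The intersection fixes $u_{i_1},\dots,u_{i_{a-1}}$. Now $u_{i_a}=u_\psi$ for some $\psi\neq0$, and the orbit of $\pm\psi$ under $SL(E_a[\ell])$, acting on the source or on the target, has at least $(\ell^2-1)/2$ elements. So $u_{i_a}$ has degree at least $(\ell^2-1)/2$ over $\bC(W)(u_{i_1},\dots,u_{i_{a-1}})$. This gives the linear independence.
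\end{proof}

\begin{proof}[Proof of Theorem \ref{cusp}]
By Lemmas \ref{T12}, \ref{inv} and \ref{T3} we have a tower, and isogeny points outside $\Sigma$ lift. Since $h(t(Q))=h(x(Q))$, Theorem \ref{axiom} applies. The points of $\Sigma$ are excluded by enlarging $A$.
\end{proof}

\subsection{Isogeny points over a local field}
We now prove Theorem \ref{local}. Here $x$ or $y$ may be constant. Independence implies that the points at which $x$ and $y$ take isogenous values form a countable set.

\subsubsection{The real case}
Every real number is of the form $j(r+iY)$ with $r\in\{0,1/2\}$ and $Y\geq1/2$. The curve with this invariant is $2$-isogenous to the curve with period $2iY$. So a real isogeny point of level $N$ gives purely imaginary numbers $\tau=2iY$, $\tau'=2iY'$ and an integer matrix $g$ of determinant $4N$ with $\tau'=g\tau$.

Complex conjugation gives $\tau'=g^*\tau$, where $g^*$ is $g$ with the signs of its off-diagonal entries changed. As $\tau$ is not quadratic, $g^*=\pm g$. So $g$ is diagonal or antidiagonal, which leaves $O(\nu(N))$ possibilities.

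As $g$ ranges over real matrices, the sets of points of $C(\bR)$ satisfying $\tau'=g\tau$ form a family definable in the o-minimal structure $\bR_{an,\exp}$. For rational $g$ these sets are finite, so their cardinalities are uniformly bounded. This proves the first assertion. The second is genus theory: real CM invariants correspond to ideal classes of order at most $2$.

\subsubsection{The $p$-adic case}
We need two standard facts on zeros, counted in $\bC_p$ with multiplicity.

\begin{lemma}\label{zeros}
\

1) The non-zero members of a finite dimensional space of analytic functions on a closed disc have a bounded number of zeros.

2) Let $0<\rho<1$. If the derivative of an analytic function on the open unit disc has at most $Z$ zeros, the function has $O_{Z,\rho}(1)$ zeros with $|t|\leq\rho$.
\end{lemma}

\begin{proof}
For 1), choose a basis of functions of norm $1$ with linearly independent reductions. The number of zeros of a function of norm $1$ is the degree of its reduction. For 2), write the derivative as $\sum b_nt^n$ and let $z\leq Z$ be its number of zeros. Then $|b_n|\leq|b_z|$ for all $n$. Since $|b_n/(n+1)|\leq(n+1)|b_z|$, the terms of largest size of a primitive on $|t|=\rho$ have bounded degree.
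\end{proof}

Choose a prime $\ell_0\geq3$ different from $p$. There are a finite extension $L'$ of $L$ and a smooth projective finite cover $C'\to C$ over $L'$ on which $x,y$ lift to $X(\ell_0)$. Since $L$ has finitely many extensions of each degree, we may assume that every point of $C(L)$ lifts to $C'(L')$. This set is compact. So it suffices to count the isogeny points of $C(L)$ that lift to a sufficiently small closed disc $\bD=\{|t|\leq1\}$ about a given point of $C'(L')$; here $t$ denotes a local coordinate. We may assume that each of $|x|,|y|$ is either $>1$ on all of $\bD$ or $\leq1$ on all of $\bD$. If they behave differently there are no isogeny points in $\bD$. Two cases remain.

{\it Multiplicative reduction.} Suppose $|x|,|y|>1$. After shrinking $\bD$, the Tate parameters are $q_x=t^{e_1}v_1(t)$ and $q_y=t^{e_2}v_2(t)$, with $e_i\geq0$ and $|v_i/v_i(0)-1|<1$ on $\bD$. At an isogeny point of level $N$ we have $q_x^a=q_y^b$ for some factorization $N=ab$. Fix $a,b$ and put $f=q_x^a/q_y^b$. It suffices to bound the number of solutions of $f=1$ in $\bD(L')$ independently of $a,b$.

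By countability $f$ is not identically $1$, so we may assume it is non-constant. Then $tf'/f$ is a non-zero member of the span of $1$, $tv_1'/v_1$ and $tv_2'/v_2$, and so has a bounded number of zeros. If $ae_1=be_2$, put $\rho_0=1$. Otherwise $|f|=1$ determines $|t|$, and we let $\rho_0$ be that value. Let $\varpi$ be a uniformizer of $L'$. In both cases the solutions lie in a bounded number of discs $|t-t_0|\leq|\varpi|\rho_0$ centred at solutions, and $\log f$ is analytic on each disc $|t-t_0|<\rho_0$. Part 2) of Lemma \ref{zeros} gives the bound.

{\it Good reduction.} Suppose $|x|,|y|\leq1$. After shrinking $\bD$ we are in the situation of \S\ref{period}. For an isogeny $g:\bar E\to\bar E'$, the condition $g^*\pi'(t)=\pi(t)$ is the vanishing of a member of a fixed space of analytic functions of dimension at most $4$. By countability this member is non-zero. So by Lemma \ref{zeros} each $g$ lifts at a bounded number of points. It remains to count the $g$ that come from isogeny points $Q\in C(L)$ of level $N$.

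Choose elliptic curves over $L$ with invariants $x(Q),y(Q)$, and a cyclic isogeny $\phi$ between them over $\bar L$. Let $\bF_q$ be the residue field of $L$ and let $\gamma\in\operatorname{Gal}(\bar L/L)$ lift its Frobenius. The fixed field of $\gamma$ and the maximal unramified extension of $L$ together generate $\bar L$. So both curves have good reduction over a finite extension of $L$ fixed by $\gamma$, and that extension has residue field $\bF_q$. The reductions give Frobenius endomorphisms $\varphi$ of $\bar E$ and $\varphi'$ of $\bar E'$, of degree $q$. There are only finitely many such pairs of endomorphisms. Since $\gamma(\phi)=\pm\phi$, the reduction $g$ of $\phi$ satisfies
\begin{equation}\label{frob}
\varphi'g=\pm g\varphi.
\end{equation}
Fix $\varphi,\varphi'$, the sign, and one non-zero solution $g_0$ of (\ref{frob}), with dual $\hat g_0$. For every solution $g$, the endomorphism $\hat g_0g$ commutes with $\varphi$. As $L$ is admissible, $q$ is not a square, so $\varphi\notin\bZ$. Hence $\hat g_0g$ is an integer of the imaginary quadratic field $\bQ(\varphi)$, of norm $N\deg g_0$. There are $O(\nu(N))$ such integers. This proves the first assertion.

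For the second, repeat the argument for good reduction on the $j$-line, with two copies of the same family and with $\phi=\sqrt\Delta$. Again $\gamma(\phi)=\pm\phi$. The reduction $g$ has degree $|\Delta|$ and is not in $\bZ$. Its lifting condition does not hold identically, because CM points are countable. \qed

\section{The theory for several places}

\subsection{Review of some global results}

\subsubsection{Isogenies and heights}
Let $E,E'$ be geometrically isogenous elliptic curves over a number field of degree $d$, and let $N$ be the least degree of an isogeny between them. The theorem of Masser and W\"ustholz \cite{MW}, in the form given in \cite{GR}, implies
\begin{equation}\label{MW}
N\leq\bigl(2d(h(j(E))+1)\bigr)^{O(1)}.
\end{equation}
By \cite{Paz} we also have
\begin{equation}\label{Paz}
|h(j(E))-h(j(E'))|\leq10+12\log N.
\end{equation}

\subsubsection{Points of bounded degree}\label{bounded}
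Consider an $\ell$-adic representation of the fundamental group of a smooth curve over a number field, whose geometric image has perfect Lie algebra. By \cite[Theorem 1.1]{CT}, for each $d$ there are only finitely many points of degree at most $d$ whose Galois image is not open in the full image.

If $x,y$ are non-constant and independent, this applies to the Tate module of $E_x\times E_y$. Indeed the geometric Lie algebra is $\mathfrak{sl}_2\times\mathfrak{sl}_2$ by \S\ref{mono}, while the Galois image at an isogeny point has dimension at most $4$. So there are only finitely many isogeny points of bounded degree.

\subsubsection{Results of Habegger and Pila}\label{HP}
We use the following.

1) If $C\subset Y(1)^n$ is Hodge generic, only finitely many points of $C^{[2]}$ have a CM coordinate \cite[Theorem 2]{HP12}.

2) If $\tau,\tau'$ lie in the standard fundamental domain and $\Phi_N(j(\tau),j(\tau'))=0$, then $\tau'=g\tau$ for some $g\in GL_2^+(\bQ)$ with entries of multiplicative height at most $(2N)^{O(1)}$ \cite[Lemma 5.2]{HP12}.

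3) Let $Z\subset\bR^a\times\bR^b$ be definable in $\bR_{an,\exp}$ and let $\epsilon>0$. There is a constant $c$ with the following property. Suppose that, for some $H\geq1$, the points of $Z$ whose first component is rational of multiplicative height at most $H$ have more than $cH^\epsilon$ different second components. Then $Z$ contains a real analytic arc whose first component is semialgebraic and whose second component is non-constant \cite[Corollary 7.2]{HP16}.

\subsection{Heights of intermediate curves}
Let $x,y$ be non-constant and independent, and let $Q$ be an isogeny point of level $N$. Choose an elliptic curve $E$ over $k(Q)$ with invariant $x(Q)$. Let $\Gamma\subset E$ be the cyclic subgroup of order $N$ with $j(E/\Gamma)=y(Q)$. It is unique, hence Galois stable. So for $M\mid N$ the number $j_M=j(E/\Gamma[M])$ lies in $k(Q)$. For an embedding $\iota:k(Q)\to\bC_p$ put $\lambda_\iota(M)=\log^+|\iota j_M|$, so that
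\begin{equation}\label{height}
h(j_M)=\frac1d\sum_{p\leq\infty}\sum_\iota\lambda_\iota(M).
\end{equation}
For a positive integer $a$ put
$$\chi_a(M)=\gcd(a,M)^2/M.$$
This function of $M$ is multiplicative and at most $M$.

\begin{lemma}\label{types}
For each $\iota$ there is a divisor $a=a(\iota)$ of $N$ such that, for all $M\mid N$, the difference $\lambda_\iota(M)-\lambda_\iota(1)\chi_a(M)$ is $0$ if $p<\infty$ and is $O(M^2)$ if $p=\infty$.
\end{lemma}

\begin{proof}
If $p<\infty$ and $\lambda_\iota(1)=0$, all the curves have good reduction over $\bC_p$ and any $a$ will do. Otherwise write $\iota E=\bC_p^\times/q^{\bZ}$. When $p=\infty$ we take $q=\exp(2\pi i\tau)$ with $\tau$ in the fundamental domain. Let $a$ be the order of the intersection of $\Gamma$ with the image of the roots of unity. The corresponding order for $\Gamma[M]$ is $\gcd(a,M)$. So the quotient by $\Gamma[M]$ is $\bC_p^\times/q_M^{\bZ}$ with $|q_M|=|q|^{\chi_a(M)}$. For $p<\infty$ we conclude by $|\iota j_M|=|q_M|^{-1}$.

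For $p=\infty$, recall that $\log^+|j(\tau')|=2\pi\operatorname{Im}\tau'+O(1)$ when $\operatorname{Im}\tau'\geq1/2$. The quotient has a period $\tau_M$ with $\operatorname{Im}\tau_M=\chi_a(M)\operatorname{Im}\tau$. If $\operatorname{Im}\tau\geq M$, the difference in the statement is therefore $O(M)$. If not, then $1/(2M)\leq\operatorname{Im}\tau_M\leq M^2$. The representative of $\tau_M$ in the fundamental domain then has imaginary part $O(M^2)$, and both terms of the difference are $O(M^2)$.
\end{proof}

\begin{lemma}\label{kill}
Let $a_1,\dots,a_s$ and $N_0$ be positive integers with $\Omega(N_0)\geq s(s+2)$. There is an integer valued function $w$ on the divisors of $N_0$ such that
$$\sum_Mw(M)\chi_{a_i}(M)=0\ \text{ for all }i,\qquad\sum_Mw(M)\neq0,\qquad\sum_M|w(M)|\leq N_0^3.$$
\end{lemma}

\begin{proof}
Suppose first that $N_0$ has $s$ distinct prime factors $p_1,\dots,p_s$. Let $w$ be supported on the divisors of $p_1\cdots p_s$, with
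$$w(M)=\prod_{p_i\mid M}p_i\prod_{p_i\nmid M}\bigl(-\gcd(p_i,a_i)^2\bigr).$$
Then $\sum w(M)\chi_a(M)=\prod_i(\gcd(p_i,a)^2-\gcd(p_i,a_i)^2)$, which vanishes when $a$ is one of the $a_i$. Also $\sum w(M)=\prod_i(p_i-\gcd(p_i,a_i)^2)\neq0$.

Otherwise $p^{s+2}\mid N_0$ for some prime $p$. Choose $b\in\{1,\dots,s+1\}$ different from the $p$-adic valuations of all the $a_i$. Then the values of each $\chi_{a_i}$ at $p^{b-1},p^b,p^{b+1}$ form a geometric progression of ratio $p$ or $1/p$. Let $w$ take the values $p,\,-(p^2+1),\,p$ at these three divisors and $0$ elsewhere. Its sum is $-(p-1)^2$. The bound for $\sum|w(M)|$ is clear in both cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
Fix a non-zero polynomial $f$ over $k$ with $f(x,y)=0$. Let $S$ consist of $\infty$ and the primes above which some non-zero coefficient of $f$ is not a unit.

Suppose $p\notin S$ and $\lambda_\iota(1)>0$. Two of the monomials of $f$ have the same absolute value at $\iota Q$. So $\lambda_\iota(N)/\lambda_\iota(1)$ belongs to a finite set depending only on $f$. By Lemma \ref{types} this ratio is $a(\iota)^2/N$. Hence $a(\iota)$ takes a bounded number of values on all these embeddings together.

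Now let $T\geq\max(2,d)$ be an integer and suppose $h\geq T^A$, with $A$ as in Theorem \ref{cusp}. For $p\in S$, at most $m_0$ embeddings have $\lambda_\iota(1)\geq h/T$. The other embeddings with $p\in S$ contribute $O(Mh/T+M^2)$ to (\ref{height}). By (\ref{Paz}) we have $h(j_M)=h+O(M)$. So there are divisors $a_1,\dots,a_s$ of $N$ and real numbers $c_1,\dots,c_s$, with $s$ a constant, such that
\begin{equation}\label{key}
h=\sum_{i=1}^sc_i\chi_{a_i}(M)+O(Mh/T+M^2)\qquad\text{for all }M\mid N.
\end{equation}

Put $\Omega_1=s(s+2)$ and let $N_0$ be a divisor of $N$ with $\Omega(N_0)=\Omega_1$. Multiply (\ref{key}) by the function $w$ of Lemma \ref{kill} and sum over $M\mid N_0$. The terms with the $c_i$ cancel, and we get
$$h\leq c\,(N_0^4h/T+N_0^5)$$
for a constant $c$, which we may take to be a positive integer. Choose $T=2c\,dN_0^4$. Then either $h<T^A$ or $h\leq2cN_0^5$. Together with (\ref{MW}), this gives a constant $c'\geq1$ such that
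$$h\leq(2dN_0)^{c'},\qquad N\leq(2dN_0)^{c'}.$$

Finally suppose $\Omega(N)\geq\Omega_0:=2c'\Omega_1$. Take for $N_0$ the product of the $\Omega_1$ smallest prime factors of $N$, counted with multiplicity. Then $N_0^{c'}\leq N^{1/2}$. Hence $N\leq(2d)^{2c'}$ and $h\leq(2d)^{2c'}$.
\end{proof}

\subsection{Application to special subvarieties}
Let $C\subset Y(1)^n$ be Hodge generic and defined over $k$. We discard its singular points and view the coordinates $x_i$ as functions on its smooth projective model. They are pairwise independent, and none is a CM constant. For $P\in C(\Qb)$ put $d=[k(P):\bQ]$.

\subsubsection{The Hodge locus}

\begin{proof}[Proof of Theorems \ref{few} and \ref{finite}]
A point $P\in C^{[1]}$ is of one of three kinds. For each kind we bound the number of conjugates in $C(L)$, and check that there are only finitely many points of bounded degree.

1) Some $x_i(P)$ is a CM invariant, of discriminant $\Delta$. Then $x_i$ is non-constant, so by Theorem \ref{local} there are $O(\nu(|\Delta|))$ conjugates in $C(L)$. By Siegel's theorem $|\Delta|=O(d^3)$. Both assertions follow, since $\nu(N)=O_\epsilon(N^\epsilon)$.

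2) $P$ is an isogeny point of level $N$ for a pair $x_i,x_j$ with $x_i$ constant. Then $N\leq(2d)^{O(1)}$ by (\ref{MW}). Both assertions follow, the first by Theorem \ref{local}.

3) $P$ is an isogeny point of level $N$ for a pair of non-constant coordinates. By Theorem \ref{level}, either $N\leq(2d)^A$, or $\Omega(N)<\Omega_0$ and then $\nu(N)\leq2^{\Omega_0}$. In both cases $\nu(N)=O_\epsilon(d^\epsilon)$, and Theorem \ref{local} bounds the number of conjugates. Finiteness in bounded degree is \S\ref{bounded}.

This proves Theorem \ref{few}. For Theorem \ref{finite}, let $L$ be $\bR$ or $\bQ_p$, and let $\bQ^L$ be the field of algebraic numbers whose minimal polynomial splits over $L$. We may assume that $C$ has infinitely many points with coordinates in $\bQ^L$. Then $C$ is defined over a number field $k\subset\bQ^L$. If $P\in C^{[1]}$ has coordinates in $\bQ^L$, all its $[k(P):k]$ conjugates lie in $C(L)$. Theorem \ref{few} with $\epsilon=1/2$ bounds its degree, and so there are finitely many such $P$.
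\end{proof}

\subsubsection{Unlikely intersections}
Given Theorem \ref{level}, the argument is that of Habegger and Pila \cite{HP12,HP16}.

\begin{proof}[Proof of Theorem \ref{ZP}]
Choose $\Omega_0$ so that Theorem \ref{level} holds for all pairs of non-constant coordinates, and suppose that there are infinitely many points as in the statement. By \S\ref{HP} we may assume that they have no CM coordinate. We may then assume that they all satisfy
$$\Phi_N(x_a,x_b)=\Phi_{N'}(x_{a'},x_{b'})=0,\qquad\Omega(N)\geq\Omega_0,$$
for two fixed distinct two-element sets $\{a,b\}$ and $\{a',b'\}$.

The level $N$ and the heights of $x_a(P),x_b(P)$ are at most $(2d)^{O(1)}$. This follows from Theorem \ref{level}, or from (\ref{MW}) and (\ref{Paz}) if one of the two coordinates is constant. At least one of them is non-constant, so the same bound holds for the heights of all the coordinates. By (\ref{MW}) it holds for $N'$ too. In particular $d$ is unbounded.

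For $P\in C(\bC)$ let $\tau_i(P)$ be the point of the fundamental domain above $x_i(P)$. The set
$$Z=\{(g,g',P)\in GL_2^+(\bR)^2\times C(\bC):\ \tau_b(P)=g\tau_a(P),\ \tau_{b'}(P)=g'\tau_{a'}(P)\}$$
is definable in $\bR_{an,\exp}$, because $j$ is definable on the fundamental domain. The conjugates of one of our points give $d/[k:\bQ]$ elements of $Z$ with distinct $P$, and with $g,g'$ rational of multiplicative height at most $(2d)^{O(1)}$. By \S\ref{HP}, $Z$ contains an analytic arc on which $(g,g')$ is semialgebraic and $P$ is non-constant.

Let $r$ be the number of non-constant coordinates of $C$. On the arc, the entries of $g,g'$ generate a field of transcendence degree at most $1$ over $\bC$. No two constant coordinates are isogenous. So the two equations defining $Z$ express two of the $r$ non-constant $\tau_i$ rationally in terms of the others, over this field. These $r$ functions therefore have transcendence degree at most $r-1$ on the arc, and satisfy a polynomial relation there. By analytic continuation the relation holds identically for local holomorphic branches of the $\tau_i$. But the Zariski closure of their image in $(\bP^1)^r$ is stable under monodromy, and so is all of $(\bP^1)^r$ by \S\ref{mono}. This is a contradiction.
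\end{proof}

\end{document}
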